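\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xs}{\mathbf{X}}
\newcommand{\Ys}{\mathbf{Y}}
\newcommand{\Es}{\mathbf{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Heta}{{\bf [H$\eta$]}}

\begin{document}
\title{\textsc{A short proof of the bifurcator theorem for growth-fragmentation processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
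\maketitle

\begin{abstract}
A theorem of Shi states that two Markovian growth-fragmentations have the same law if their cell processes can be coupled as a {\it bifurcator}, so that they agree until a division and then follow the two different fragments. We give a short proof. The generating functional of a growth-fragmentation is the largest subsolution of a fixed-point equation. The strong Markov property at the bifurcation time, together with a maximum principle, shows that each of the two functionals is a subsolution of the equation of the other. The proof uses only one of Shi's two technical hypotheses, and neither of them for $C_0$-Feller or self-similar cell processes. We also recover the characterization of self-similar growth-fragmentations by their cumulant and index.
\end{abstract}
{\bf 2020 Mathematics Subject Classification:} 60J80, 60J25, 60G51.

\section{Introduction}

{\it Markovian growth-fragmentation processes} were introduced by Bertoin \cite{Bertoin} to model a population of cells that change size and divide. The model is built from a positive Markov process $X$ with no upward jumps, the {\it cell process}. The size of each cell follows $X$. Whenever it jumps down by an amount $y$, the lost mass becomes a new cell of size $y$, which starts an independent life of the same kind. The growth-fragmentation $\Xs(t)$ lists the sizes of the cells present at time $t$.

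This description treats one fragment of a division as the mother and the other as the daughter, but $\Xs$ keeps no record of which is which. Different cell processes can therefore produce the same growth-fragmentation. Pitman and Winkel \cite{PW} studied this phenomenon when $-\log X$ is a subordinator, and introduced {\it bifurcators} to describe it. Shi \cite[Theorem 3.9]{Shi} proved the following general criterion.

\smallskip
{\it Suppose that two cell processes can be coupled so that they agree up to a division, at which each of them takes the fragment left by the other. Then, under technical hypotheses, their growth-fragmentations have the same finite-dimensional distributions.}
\smallskip

The purpose of this work is to give a short proof of this result, which is stated precisely as Theorem \ref{thm:main}. Shi makes two hypotheses, a non-explosion condition {\bf [H]} and a Lyapunov condition \Heta. We do not use the first, and we show that the second can often be dropped too.

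The criterion was applied in \cite{Shi} to self-similar growth-fragmentations, and bifurcators also appear in the study of Ornstein--Uhlenbeck type models \cite{ShiOU}. Bertoin, Curien and Riera \cite{BCR} adapted the notion to self-similar Markov trees, where branching need not be binary, and determined when two sets of characteristics yield the same decorated tree. For general cell processes, the only earlier proof that we know of is the one in \cite{Shi}.

To state the self-similar application, let $\xi$ be a spectrally negative L\'evy process (SNLP), possibly killed, with L\'evy measure $\Lambda$ on $(-\infty,0)$. Its Laplace exponent $\Phi$ and its {\it cumulant} $\kappa$ are defined for $q\geq0$ by
\[
E\big[\e^{q\xi(t)}\big]=\e^{t\Phi(q)},\qquad
\kappa(q):=\Phi(q)+\int_{(-\infty,0)}(1-\e^z)^q\,\Lambda(dz),
\]
where a killed path contributes $0$ to the expectation. The cumulant is finite for $q\geq 2$. Given $\alpha\in\R$, Lamperti's time change \cite{Lamperti}
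\begin{equation}\label{eq:Lamperti}
X(t):=x\,\e^{\xi(r)}\qquad\text{for}\quad t=x^{-\alpha}\int_0^r\e^{-\alpha\xi(s)}\,ds
\end{equation}
defines the {\it self-similar cell process with index $\alpha$}, started from $x>0$. It dies when $\xi$ is killed or the clock is exhausted. Let $\tilde X$ be defined likewise from an SNLP $\tilde\xi$ and an index $\tilde\alpha$; a tilde marks the objects attached to it.

\begin{thm}[Homogeneous and self-similar]\label{thm:ss}
Consider the statements:
\begin{enumerate}[label=(\roman*)]
\item $\kappa=\tilde\kappa$ and $\alpha=\tilde\alpha$;
\item $X$ and $\tilde X$ can be coupled to form a bifurcator;
\item for every initial size\footnote{A single initial size need not determine $\alpha$. If $\xi$ is the zero process killed at rate $1$, the system started from size $1$ is the same for all $\alpha$. When $\alpha=\tilde\alpha$, one initial size suffices by scaling.} $x>0$, the growth-fragmentations $\Xs$ and $\tilde\Xs$ have the same finite-dimensional distributions.
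\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $\alpha=\tilde\alpha=0$, or if $\kappa(q)<0$ for some $q>0$, the three statements are equivalent.
\end{thm}

The equivalences are Theorems 1.1 and 1.2 of \cite{Shi}. Here the implication (i)$\Rightarrow$(iii) needs no condition on $\kappa$, so it also covers the explosive systems of \cite{BS}.

Let us outline the proof of the criterion and compare it with the original one. Shi truncates both cell systems and builds a binary tree of independent bifurcators. He relabels this tree to exchange the two components, rules out an accumulation of branching times, and recovers each truncated system from the tree. We do not couple the two systems. Instead we consider their generating functionals $u$ and $v$, which are the largest subsolutions of two fixed-point equations. At the bifurcation time, both equations see the same product of two factors, one for each fragment. This shows that the amount by which $u$ fails to be a subsolution of the equation of $v$ obeys a linear inequality, which forces it to vanish. Hence $u\leq v$, and $v\leq u$ by symmetry.

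Describing a generating functional as an extremal solution of a nonlinear equation is classical; see Moyal \cite{Moyal}, Harris \cite{Harris}, and Ikeda, Nagasawa and Watanabe \cite{INW}. Two further ideas come from \cite{Shi}: stopping cells when they become small, and applying \Heta\ to one branch of a bifurcator to control the other. Our contribution is the comparison in Lemma \ref{lem:key}, which replaces the tree construction.

\paragraph{Organization of the paper}
Sections \ref{sec:cell}--\ref{sec:proof} contain the definitions, the statement of the criterion and its complete proof. The rest of the paper consists of complements: Section \ref{sec:remove} removes \Heta\ for two classes of cell processes, and Section \ref{sec:ss} proves Theorem \ref{thm:ss}.

\section{Markovian growth-fragmentation processes and bifurcators}

\subsection{Cell systems}\label{sec:cell}

We consider paths $\omega\colon[0,\infty)\to(0,\infty)\cup\{\partial\}$ with a lifetime $\zeta\in(0,\infty]$. On $[0,\zeta)$ the path is c\`adl\`ag in $(0,\infty)$ and has no positive jumps. From time $\zeta$ on, it equals the cemetery point $\partial$. We write
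\[
J(\omega):=\{r\in(0,\zeta)\,:\,\Delta\omega(r):=\omega(r)-\omega(r-)<0\}
\]
for the countable set of its division times.

A {\bf cell process} $X$ is a Feller process with such paths. Its law when started from $x>0$ is $P_x$, with expectation $E_x$. A weak form of the Feller property is enough for us: $x\mapsto E_x[\chi(X(t))]$ is continuous for every $t\geq0$ and $\chi\in C_c((0,\infty))$, where $\chi(\partial):=0$.

The cell system started from $x$ is built generation by generation, as in \cite{Bertoin,Shi}. The ancestor forms generation $0$; it is born at time $0$ and its path has law $P_x$. A cell born at time $b$ with path $\omega$ has one daughter for each $r\in J(\omega)$. This daughter is born at time $b+r$ and her path has law $P_{-\Delta\omega(r)}$. The paths in a generation are conditionally independent given the earlier generations. Daughters may be enumerated in any measurable way.

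The {\bf growth-fragmentation} $\Xs(t)$ is the multiset of the sizes $\omega(t-b)$ of the cells alive at time $t$, and $\Es_x$ denotes expectation for the system. Its {\bf finite-dimensional distributions} are the joint laws of the counts
\[
\#\big(\Xs(t_i)\cap B_i\big)\in\{0,1,\dots,\infty\},\qquad 1\leq i\leq m,
\]
for times $t_i\geq0$ and Borel sets $B_i\subset(0,\infty)$. When the multisets are locally finite, this is the usual notion for point processes.

\subsection{Bifurcators}\label{sec:bif}

Let $Y$ be a second cell process, with laws $(Q_x)$ and growth-fragmentation $\Ys$. The following definition is that of \cite[Definition 3.7]{Shi}.

\begin{defn}\label{defn:bif}
We say that $X$ and $Y$ {\bf can be coupled to form a bifurcator} if there are laws $(\Pb_x,x>0)$ for the pair $(X,Y)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The marginals of $\Pb_x$ are $P_x$ and $Q_x$.
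\item Let $\tau:=\inf\{t\geq0: X(t)\neq Y(t)\}$. Almost surely on $\{\tau<\infty\}$, both paths are alive at $\tau$ and $X(\tau)+Y(\tau)=X(\tau-)=Y(\tau-)$.
\item The process $(X(t),Y(t),\ind{\tau>t})$ is Markov. Given its past up to time $t$, the pair $(X(t+\cdot),Y(t+\cdot))$ has law $\Pb_{X(t)}$ if $\tau>t$, and law $P_{X(t)}\otimes Q_{Y(t)}$ if $\tau\leq t$.
\end{enumerate}
\end{defn}

The definition is symmetric in $X$ and $Y$. Write $\Eb_x$ for expectation under $\Pb_x$, and $(\G_t)$ for the right-continuous filtration generated by the pair. Besides (i), we use only two facts, both valid on $\{\tau<\infty\}$:
\begin{gather}
-\Delta X(\tau)=Y(\tau)\quad\text{and}\quad -\Delta Y(\tau)=X(\tau);\label{eq:swap}\\
\text{given $\G_\tau$,\ \ $X(\tau+\cdot)$ has law $P_{X(\tau)}$\ \ and\ \ $Y(\tau+\cdot)$ has law $Q_{Y(\tau)}$.}\label{eq:SM}
\end{gather}
The first restates (ii). The second is the usual strong Markov property of Feller processes. Indeed, (iii) gives its analogue at the countably valued times $\tau_n:=2^{-n}(\lfloor2^n\tau\rfloor+1)$. Test it on $F(\omega)=\prod_{i\leq m}\chi_i(\omega(r_i))$ with $\chi_i\in C_c((0,\infty))$, and let $\tau_n\downarrow\tau$, using the right-continuity of the paths and the continuity of $y\mapsto E_y[F(X)]$. The same applies to $Y$.

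We make the following hypothesis, taken from \cite{Shi}.
\begin{itemize}[leftmargin=3.5em]
\item[\Heta] There are $\eta<1$ and a measurable $g\colon[0,\infty)\times(0,\infty)\to[0,\infty)$, with $\inf_{s<l,\,x>a}g(s,x)>0$ for all $a,l>0$, such that
\[
E_x\Big[\sum_{r\in J(X)}g(s+r,-\Delta X(r))\Big]\leq\eta\,g(s,x),\qquad s\geq0,\ x>0.
\]
\end{itemize}

\begin{thm}\label{thm:main}
Suppose that the cell processes $X$ and $Y$ can be coupled to form a bifurcator, and that each satisfies \Heta, possibly with different $g$ and $\eta$. Then for every $x>0$, the growth-fragmentations $\Xs$ and $\Ys$ started from $x$ have the same finite-dimensional distributions.
\end{thm}

This is Theorem 3.9 of \cite{Shi} without the additional hypothesis {\bf [H]}, which serves there to make $\Xs(t)$ and $\Ys(t)$ locally finite.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix times $t_1,\dots,t_m\leq t_*$, Borel sets $B_1,\dots,B_m\subset(0,\infty)$ and integers $k_1,\dots,k_m\geq0$. Set
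\[
h(t,y):=\prod_{i=1}^m2^{-k_i\ind{t=t_i,\ y\in B_i}},\qquad
u(s,x):=\Es_x\Big[\prod_{t\geq0}\ \prod_{y\in\Xs(t)}h(s+t,y)\Big],
\]
so that $h(t,\partial)=1$. Define $v$ in the same way from $\Ys$. Every product below has factors in $[0,1]$, at most countably many of which differ from $1$, and is therefore well defined.

As the $k_i$ vary, $u(0,x)$ runs through the mixed moments of the vector $(2^{-\#(\Xs(t_i)\cap B_i)})_{i\leq m}\in[0,1]^m$. These moments determine its law, so it suffices to prove that $u=v$.

For a measurable $\varphi\colon[0,\infty)\times(0,\infty)\to[0,1]$, a path $\omega$ and $a\in[0,\infty]$, put
\[
\Pi^\varphi_s(\omega;a):=\prod_{0\leq r<a}h(s+r,\omega(r))\prod_{r\in J(\omega),\ r<a}\varphi(s+r,-\Delta\omega(r)).
\]
This is non-increasing and left-continuous in $a$. For $a\geq\zeta$ it is constant, and we denote its value by $\Pi^\varphi_s(\omega)$. If $a\in J(\omega)$ and $b>a$, then
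\begin{equation}\label{eq:split}
\Pi^\varphi_s(\omega;b)=\Pi^\varphi_s(\omega;a)\ \varphi(s+a,-\Delta\omega(a))\ \Pi^\varphi_{s+a}\big(\omega(a+\cdot);b-a\big).
\end{equation}
Define $S_X\varphi(s,x):=E_x[\Pi_s^\varphi(X)]$, and define $S_Y$ likewise with $Q_x$.

\begin{lem}\label{lem:max}
We have $u=S_Xu$, and $\varphi\leq S_X\varphi$ implies $\varphi\leq u$. The same holds for $v$ and $S_Y$.
\end{lem}

\begin{proof}
Given the path of the ancestor, her daughters start independent cell systems. Conditioning on this path gives $u=S_Xu$. Define $u_n$ like $u$, but using only the cells of generation less than $n$. Then $u_0=1$, the same conditioning gives $u_{n+1}=S_Xu_n$, and $u_n\downarrow u$ by dominated convergence. Since $S_X$ is monotone, $\varphi\leq S_X\varphi$ implies $\varphi\leq S_X^n\varphi\leq S_X^n1=u_n$ for all $n$.
\end{proof}

The hypothesis \Heta\ enters only through the next lemma, in which $\sup\emptyset:=0$.

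\begin{lem}[Maximum principle]\label{lem:mp}
Suppose that $X$ satisfies \Heta. Let $d\colon[0,\infty)\times(0,\infty)\to[0,1]$ be measurable and vanish outside a compact subset of $[0,\infty)\times(0,\infty)$. If
\begin{equation}\label{eq:mp}
d(s,x)\leq E_x\Big[\sup_{r\in J(X)}d(s+r,-\Delta X(r))\Big]\qquad\text{for all }s\geq0,\ x>0,
\end{equation}
then $d=0$.
\end{lem}

\begin{proof}
As $g$ is bounded away from $0$ on compact sets, $C:=\sup d/g$ is finite. Bounding the supremum in \eqref{eq:mp} by a sum gives $d\leq C\eta g$. Hence $C\leq\eta C$, and $C=0$.
\end{proof}

\begin{lem}\label{lem:key}
If $X$ satisfies \Heta\ and can be coupled with $Y$ to form a bifurcator, then $u\leq S_Yu$.
\end{lem}

\begin{proof}
Write $\Pi_s$ for $\Pi_s^u$. Fix $\epsilon\in(0,1)$ and set
\[
T:=\inf\{r\geq0:Y(r)\notin[\epsilon,1/\epsilon]\},\qquad
w(s,x):=\Eb_x[\Pi_s(Y;T)],\qquad d:=(u-w)^+.
\]
If $x\notin[\epsilon,1/\epsilon]$, then $T=0$. If $s>t_*$, then all the factors of $\Pi_s$ equal $1$. In both cases $w(s,x)=1$, so $d$ vanishes outside $[0,t_*]\times[\epsilon,1/\epsilon]$. By Lemma \ref{lem:max},
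\[
u(s,x)-w(s,x)=\Eb_x\big[\Pi_s(X)-\Pi_s(Y;T)\big].
\]

On $\{T\leq\tau\}$ the two paths agree on $[0,T)$, so $\Pi_s(X)\leq\Pi_s(X;T)=\Pi_s(Y;T)$. This event contributes at most $0$.

On the event $\{\tau<T\}\in\G_\tau$, put $A:=\Pi_s(X;\tau)=\Pi_s(Y;\tau)$, which is $\G_\tau$-measurable. Here $T-\tau$ is the exit time of $Y(\tau+\cdot)$ from $[\epsilon,1/\epsilon]$. Split both products at $\tau$ by \eqref{eq:split}, and apply \eqref{eq:swap}, \eqref{eq:SM} and $S_Xu=u$. We obtain
\begin{align*}
\Eb_x\big[\Pi_s(X)\,\big|\,\G_\tau\big]&=A\ u(s+\tau,Y(\tau))\ u(s+\tau,X(\tau)),\\
\Eb_x\big[\Pi_s(Y;T)\,\big|\,\G_\tau\big]&=A\ u(s+\tau,X(\tau))\ w(s+\tau,Y(\tau)).
\end{align*}
The common factor $A\,u(s+\tau,X(\tau))$ lies in $[0,1]$, so the difference of these two quantities is at most $d(s+\tau,Y(\tau))$. Since $Y(\tau)=-\Delta X(\tau)$, it follows that
\[
u(s,x)-w(s,x)\leq\Eb_x\big[d(s+\tau,-\Delta X(\tau))\,\ind{\tau<T}\big].
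\]
Thus $d$ satisfies \eqref{eq:mp}, and Lemma \ref{lem:mp} yields $u\leq w$.

Finally, let $\epsilon\downarrow0$. The path $Y$ is bounded away from $0$ and $\infty$ on each compact subinterval of $[0,\zeta)$, so $T\uparrow\zeta$. Hence $\Pi_s(Y;T)\downarrow\Pi_s(Y)$ and $w\downarrow S_Yu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:key} gives $u\leq S_Yu$, so $u\leq v$ by Lemma \ref{lem:max} applied to $Y$. Exchanging $X$ and $Y$ gives $v\leq u$.
\end{proof}

\subsection{Removing the hypothesis [H$\eta$]}\label{sec:remove}

We call a cell process {\bf $C_0$-Feller} if its transition operators form a strongly continuous semigroup on $C_0((0,\infty))$.

\begin{prop}\label{prop:remove}
Lemma \ref{lem:mp} holds without \Heta\ if $X$ is $C_0$-Feller or self-similar. Consequently, in Theorem \ref{thm:main}, the hypothesis \Heta\ may be omitted for a cell process of either kind.
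\end{prop}

\begin{proof}
Choose $\epsilon\in(0,1)$ such that $d(s,x)=0$ for $x\notin[\epsilon,1/\epsilon]$, and let
\[
\rho_\epsilon:=\inf\{r\in J(X):-\Delta X(r)\geq\epsilon\},\qquad
\theta:=\sup_{x\in[\epsilon,1/\epsilon]}E_x[\e^{-\rho_\epsilon}].
\]
The constant $C:=\sup_{s,x}\e^sd(s,x)$ is finite, and the supremum in \eqref{eq:mp} is at most $C\e^{-s-\rho_\epsilon}$. Hence $C\leq\theta C$, and it suffices to show that $\theta<1$.

If $X$ is self-similar, $\rho_\epsilon$ under $P_x$ has the law of $x^{-\alpha}\rho_{\epsilon/x}$ under $P_1$. For $x\in[\epsilon,1/\epsilon]$ this is at least $\epsilon^{|\alpha|}\rho_{\epsilon^2}$, which is positive by right-continuity. So $\theta<1$.

Let now $X$ be $C_0$-Feller with generator $L$. Fix $x_0>0$ and an open interval $I\ni x_0$ of length less than $\epsilon$. The exit time $R$ of $X$ from $I$ satisfies $R\leq\rho_\epsilon$. Take $\chi\in C_c(I)$ with $0\leq\chi\leq1$ and $\chi=1$ on a neighbourhood $V$ of $x_0$. Take $\psi$ in the domain of $L$ with $\|\psi-\chi\|_\infty\leq1/4$. For $x\in V$ and $\delta>0$, Dynkin's formula gives
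\[
\tfrac34-\delta\|L\psi\|_\infty\leq E_x\big[\psi(X(R\wedge\delta))\big]\leq\tfrac14+P_x(R>\delta).
\]
For small $\delta$ we get $P_x(\rho_\epsilon>\delta)\geq1/4$ for all $x\in V$. Finitely many such neighbourhoods cover $[\epsilon,1/\epsilon]$, so $\theta<1$.
\end{proof}

\section{The self-similar case}\label{sec:ss}

It remains to construct a bifurcator when $\kappa=\tilde\kappa$, and to recover $(\kappa,\alpha)$ from the growth-fragmentation. The two lemmas below are essentially known, and we prove them for completeness. The first reformulates \cite[Lemma 2.1]{Shi} and the switching transformation of \cite{PW,Shi}. The second is a potential formula from \cite{BBCK}, with a discount added in the homogeneous case.

\subsection{Two lemmas on the cumulant}

The involution $z\mapsto\bar z:=\log(1-\e^z)$ of $(-\infty,0)$ has the single fixed point $-\log2$. We write $\bar\nu$ for the image of a measure $\nu$ under it. To lighten the notation, we write $\Gamma$ for the L\'evy measure of $\tilde\xi$.

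\begin{lem}\label{lem:switch}
Suppose that $\kappa$ and $\tilde\kappa$ are finite and equal on a non-empty open interval. Then $\kappa=\tilde\kappa$. Moreover, there are a finite measure $\mu$ on $(-\infty,0)$ with no atom at $-\log2$, and an SNLP with Laplace exponent $\Phi_0$, such that
\begin{equation}\label{eq:switch}
\Phi(q)=\Phi_0(q)+\int(\e^{qz}-1)\,\mu(dz),\qquad
\tilde\Phi(q)=\Phi_0(q)+\int(\e^{qz}-1)\,\bar\mu(dz).
\end{equation}
\end{lem}

\begin{proof}
We have $\kappa(q)=\Phi(q)+\int\e^{qz}\bar\Lambda(dz)$. On the given interval, the L\'evy--Khintchine formula yields $\kappa'''(q)=\int z^3\e^{qz}(\Lambda+\bar\Lambda)(dz)$, and similarly for $\tilde\kappa$. By uniqueness of Laplace transforms,
\[
\nu:=\Lambda-\Gamma=\bar\Gamma-\bar\Lambda .
\]
The first expression has finite total variation on $(-\infty,-\log2]$, and the second on $[-\log2,0)$. So $\nu$ is a finite signed measure with $\bar\nu=-\nu$, and its Jordan decomposition has the form $\nu=\mu-\bar\mu$. We have $\mu\leq\Lambda$, and $\mu(\{-\log2\})=0$ because $\mu$ and $\bar\mu$ are mutually singular.

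On the interval, $\kappa=\tilde\kappa$ now reads $\Phi(q)-\tilde\Phi(q)=\int\e^{qz}\nu(dz)$. This identity extends to all $q\geq0$ by analyticity and continuity, and gives $\kappa=\tilde\kappa$ everywhere. Define $\Phi_0$ by the first equality in \eqref{eq:switch}. It is the exponent of an SNLP with L\'evy measure $\Lambda-\mu$. The second equality follows because $\nu$ has total mass $0$.
\end{proof}

\begin{lem}\label{lem:pot}
Let $q>0$ and $K\geq0$, with $K=0$ if $\alpha\neq0$. Then
\[
\int_0^\infty\e^{-Kt}\,\Es_x\Big[\sum_{y\in\Xs(t)}y^{q+\alpha}\Big]dt=
\begin{cases}x^q/(K-\kappa(q))&\text{if }\kappa(q)<K,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
By the time change \eqref{eq:Lamperti}, the ancestor contributes $ax^q$, where $a:=\int_0^\infty\e^{(\Phi(q)-K)r}dr$. If $\Phi(q)\geq K$, this is infinite and $\kappa(q)\geq K$. Otherwise $a=1/(K-\Phi(q))$, and the compensation formula for the jumps of $\xi$ gives
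\[
E_x\Big[\sum_{r\in J(X)}\e^{-Kr}|\Delta X(r)|^q\Big]=bx^q,\qquad b:=a\,(\kappa(q)-\Phi(q)).
\]
Generation $n$ therefore contributes $ab^nx^q$, and we sum over $n\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ss}}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
(i)$\Rightarrow$(ii): Take $\mu$ and $\Phi_0$ from Lemma \ref{lem:switch}. If $\mu=0$, set $\tilde X:=X$. Otherwise, take independently an SNLP $\xi_0$ with exponent $\Phi_0$, an exponential time $e$ whose rate is the mass of $\mu$, a variable $Z$ with law proportional to $\mu$, and copies $\xi'$ and $\tilde\xi'$ of $\xi$ and $\tilde\xi$. Let $\xi=\tilde\xi=\xi_0$ on $[0,e)$, and for $r\geq0$ let
\[
\xi(e+r):=\xi_0(e)+Z+\xi'(r),\qquad
\tilde\xi(e+r):=\xi_0(e)+\bar Z+\tilde\xi'(r),
\]
unless $\xi_0$ has been killed before $e$. By \eqref{eq:switch}, these processes have the required laws: each is decomposed at the first jump of its compound Poisson part.

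Apply \eqref{eq:Lamperti} to both, with the common index $\alpha$. If $\xi_0$ is killed before $e$, then $\tau=\infty$. Otherwise the two paths agree until $\tau=x^{-\alpha}\int_0^e\e^{-\alpha\xi_0(s)}ds$, when they are multiplied by the distinct factors $\e^Z$ and $1-\e^Z$. This gives properties (i) and (ii) of Definition \ref{defn:bif}. Property (iii) on $\{\tau>t\}$ follows from the lack of memory of $e$ and the strong Markov property of $\xi_0$ at the time $r$ matched with $t$ in \eqref{eq:Lamperti}. On $\{\tau\leq t\}$ it holds because, from time $\tau$ on, the components are the independent Markov processes built from $\xi'$ and $\tilde\xi'$.

(ii)$\Rightarrow$(iii): This is Theorem \ref{thm:main} combined with Proposition \ref{prop:remove}.

(iii)$\Rightarrow$(i): Suppose first that $\alpha=\tilde\alpha=0$. For each $q>2$, Lemma \ref{lem:pot} with $K$ large gives $\kappa(q)=\tilde\kappa(q)$. Hence $\kappa=\tilde\kappa$ by Lemma \ref{lem:switch}.

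Suppose next that $\kappa(q)<0$ for some $q>0$, and put $p:=q+\alpha$. The function $U(x):=\int_0^\infty\Es_x[\sum_{y\in\Xs(t)}y^p]\,dt$ is positive and finite by Lemma \ref{lem:pot}, and by (iii) it is the same for both systems. Multiplying sizes by $x$ and times by $x^{-\alpha}$ turns the first system started from $1$ into the one started from $x$, and likewise for the second with $\tilde\alpha$. Thus $U(x)=x^{p-\alpha}U(1)=x^{p-\tilde\alpha}U(1)$ for all $x>0$, which forces $\alpha=\tilde\alpha$. Lemma \ref{lem:pot} with $K=0$ then shows that $\tilde\kappa=\kappa$ on $\{q'>0:\kappa(q')<0\}$. This set contains an open interval, since $\kappa$ is right-continuous at $q$. We conclude by Lemma \ref{lem:switch}.
\end{proof}

\end{document}
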